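# The Bayesian Formulation of EIT: Well-Posedness Uniformly in the Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlop and Stuart proved that the posterior in electrical impedance tomography is locally Lipschitz in the data, with a constant that blows up as the noise level $\gamma$ decreases. We remove this dependence for a class of log-Gaussian priors in two and three dimensions. The set of noise-free data is shown to be open. Near every point of it, the best Hellinger Lipschitz constant, with data measured in the noise norm, is $8^{-1/2}+O(\gamma^2)$. The posterior is also Lipschitz in the Wasserstein metric jointly in the data and $\gamma$, including at $\gamma=0$. For all other data it has no small-noise limit. The Wasserstein estimate is shown to be false for the star-shaped and level set priors.

## 1. Introduction

### 1.1. Background

In Electrical Impedance Tomography (EIT), currents are driven through electrodes on the surface of a body, and the conductivity is estimated from the resulting voltages. The standard description is the complete electrode model of [SCI]. Following the framework of [St], Dunlop and Stuart [DS] formulated the Bayesian inverse problem for this model on function space. Their Theorem 3.8 states that, for log-Gaussian, star-shaped and level set priors, the posterior exists and satisfies

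$$d_{\rm Hell}(\mu^y,\mu^{y'})\le C(\rho)\,|y-y'|_\Gamma\qquad\text{for } |y|_\Gamma,|y'|_\Gamma<\rho ,$$

where $\Gamma$ is the noise covariance. If the noise has size $\gamma$, then $\rho$ is of order $1/\gamma$, and the constant comes from an exponentially small lower bound on the normalising constant $Z$. The estimate therefore deteriorates as the measurements improve.

Later work has weakened the hypotheses of such theorems. Latz [La] obtained continuity in the data under very mild conditions. Sprungk [Sp] proved local Lipschitz bounds in several metrics, with constants containing negative powers of $Z$. Cvetković and Lie [CL] added lower bounds for perturbations of the misfit and the prior. In our setting, even with the true order of $Z$ inserted, the Hellinger bound of [Sp] gives a constant of order $\gamma^{-m-1}$, where $m$ is the number of independent measurements. Dolera and Mainini [DM] give general criteria for Wasserstein–Lipschitz dependence on the data. Abraham and Nickl [AN] study small noise for continuum data, where the posterior contracts to the truth. With finitely many electrodes the data do not determine the conductivity, and the natural limit is instead the prior conditioned on the exact data.

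Conditioning a Gaussian measure on a non-degenerate functional is a classical use of Malliavin calculus [AM, Bo, Nu], as is the link between regular points and positivity of the density [AKS]. The difficulty is to prove non-degeneracy. Surjectivity of the linearised EIT map is a question about products of gradients of potentials. It was proved in [CHS] for point electrodes, unit conductivity and $d=2$. We do not know whether it holds at every conductivity, and we use the second derivative instead.

### 1.2. Our Contribution

1. We show that the second derivative of a linear combination of the measurements has arbitrarily many eigenvalues of each sign wherever the first derivative degenerates. The estimate is strong enough to be integrated against Gaussian tails (Proposition 2.6).
2. We deduce that the noise-free data fill an open set $\Omega$, on which their law has a smooth positive density (Proposition 3.4).
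3. We prove well-posedness uniformly in the noise level near every point of $\Omega$, with the asymptotically exact Hellinger constant, and show that $\Omega$ cannot be enlarged (Theorem 3.2). The theorem covers the log-Gaussian prior and the binary test conductivities in the simulations of [DS].
4. We show that the Wasserstein estimate fails for the two geometric priors of [DS] (Proposition 3.5).

### 1.3. Organisation of the Paper

Section 2 contains the deterministic analysis of the forward map. In section 3 we introduce the priors, and then state and prove the main theorem. Section 4 lists conclusions and the cases left open.

## 2. The Forward Model

### 2.1. Problem Statement

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be bounded, connected and smooth. The electrodes $e_1,\dots,e_L$, $L\ge2$, are non-empty open subsets of $\partial D$ with disjoint closures, and have contact impedances $z_l>0$. We write the conductivity as $e^u$ with $u\in L^\infty(D)$. Let $\mathbb R^L_\diamond$ denote the vectors with zero sum. For currents $I\in\mathbb R^L_\diamond$, the potential $w$ and the voltages $V\in\mathbb R^L_\diamond$ solve

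$$\nabla\cdot(e^u\nabla w)=0\ \text{ in }D,\qquad \int_{e_l}e^u\partial_\nu w=I_l,\qquad w+z_le^u\partial_\nu w=V_l\ \text{ on }e_l,$$

with $\partial_\nu w=0$ on the rest of the boundary.

### 2.2. Weak Formulation

Set

$$a_u\big((w,V),(v,W)\big)=\int_De^u\nabla w\cdot\nabla v+\sum_l z_l^{-1}\int_{e_l}(w-V_l)(v-W_l).$$

By [SCI], this form is coercive on $(H^1(D)\oplus\mathbb R^L)/\mathbb R$, with constant at least $ce^{-\|u\|_\infty}$. Hence there is a unique $(w^I,V^I)\in H^1(D)\oplus\mathbb R^L_\diamond$ with $a_u((w^I,V^I),(v,W))=I\cdot W$ for all $(v,W)$. The map $R(u):I\mapsto V^I$ belongs to the space $\mathrm{Sym}$ of symmetric operators on $\mathbb R^L_\diamond$, which we give the Frobenius norm. Moreover

$$I\cdot R(u)I=\max_{(v,W)}\big\{2I\cdot W-a_u((v,W),(v,W))\big\}.\tag{2.1}$$

Let $\mathcal W=\{w^I+c: I\in\mathbb R^L_\diamond,\ c\in\mathbb R\}$, with norm $|w^I+c|=|I|+|c|$. Fix smooth functions $\chi_l$ equal to $1$ near $\bar e_l$ and to $0$ near the closures of the other electrodes. Testing with $\chi_l$ and the $l$th unit vector, and using coercivity, gives

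$$I_l=\int_De^u\nabla w\cdot\nabla\chi_l,\qquad \|w\|_{H^1(D)}\le Ce^{\|u\|_\infty}|w|\qquad(w=w^I+c).\tag{2.2}$$

The following differentiability properties are standard.

**Lemma 2.1.** *The map $R:L^\infty(D)\to\mathrm{Sym}$ is smooth, with $\|D^kR(u)\|\le C_ke^{\|u\|_\infty}$. If $f(u)=I\cdot R(u)I$ and $w=w^I$, then*

$$Df(u)h=-\int he^u|\nabla w|^2,$$

$$D^2f(u)(h,h)=-\int h^2e^u|\nabla w|^2+2\sup_{(v,W)}\Big\{2\int he^u\nabla w\cdot\nabla v-a_u((v,W),(v,W))\Big\}.$$

*Proof.* By Lax–Milgram, $h\mapsto R(u+h)$ is holomorphic and bounded by $Ce^{\|u\|_\infty}$ for complex $h$ with $\|h\|_\infty<1/2$. Cauchy's estimates give the bounds.

Differentiating the weak formulation gives the first formula. It also shows that the derivative $(\dot w,\dot V)$ of the solution satisfies $a_u((\dot w,\dot V),(v,W))=-\int he^u\nabla w\cdot\nabla v$. The second derivative is $-\int h^2e^u|\nabla w|^2-2\int he^u\nabla w\cdot\nabla\dot w$. The last term is twice the energy of $(\dot w,\dot V)$, and this energy is the stated supremum. ∎

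### 2.3. Unique Continuation

Fix $\theta\in(0,1/3]$, and write $\|w\|_{x,\rho}=\|w\|_{L^2(B(x,\rho))}$. Constants never depend on the large parameter $M$.

**Definition 2.2.** Let $B\Subset D$ be a ball of radius at most $1/2$. The set $\mathcal U_M(B)$ consists of those $u$ with $\|u\|_\infty\le M$ and Lipschitz constant at most $M$ on $B$, for which

$$\|w\|_{x,\rho}\ge\rho^{M^{2-\theta}}|w|\qquad\text{for all }w\in\mathcal W\text{ and }B(x,\rho)\subset B.\tag{2.3}$$

It will be essential that $2-\theta<2$. We use three known estimates.

**(C1)** Let $\omega'\Subset\omega\Subset D$ be balls. Let $\psi\in C^\infty(\bar D)$ satisfy $\nabla\psi\ne0$ on $\bar D\setminus\omega'$ and $\partial_\nu\psi<0$ on $\partial D$. Put $\varphi=e^{\lambda\psi}$, with $\lambda$ large and fixed. For $f\in H^2(D)$ and $\tau\ge\tau_0$,

$$\int_D e^{2\tau\varphi}(\tau^3f^2+\tau|\nabla f|^2)+\tau^3\!\int_{\partial D}e^{2\tau\varphi}f^2\le C\Big(\int_De^{2\tau\varphi}|\Delta f|^2+\tau\!\int_{\partial D}e^{2\tau\varphi}|\partial_\nu f|^2+\int_\omega e^{2\tau\varphi}(\tau^3f^2+\tau|\nabla f|^2)\Big).$$

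This is the Neumann Carleman estimate of Lebeau and Robbiano [LR], patched with the interior estimate by a partition of unity; see also [CR].

**(C2)** [NRT, Theorem 1.1]. For fixed $R_0>0$ there is a weight $\varpi$ on $B(0,R_0)$, with $|x|/(eR_0)\le\varpi\le|x|/R_0$, such that

$$\int\big(\tau\varpi^{1-2\tau}|\nabla f|^2+\tau^3\varpi^{-1-2\tau}f^2\big)\le C\int\varpi^{2-2\tau}|\Delta f|^2$$

for $\tau\ge\tau_0$ and all $f\in H^2$ supported in $B(0,R_0)\setminus\{0\}$.

**(C3)** [GL]. Let $\nabla\cdot(e^u\nabla w)=0$ in $B(x,16\rho)$, where $u$ has Lipschitz constant at most $1/(16\rho)$. If $\|w\|_{x,16\rho}\le\Lambda\|w\|_{x,\rho}$, then $\|w\|_{x',2s}\le\Lambda'\|w\|_{x',s}$ for all $x'\in B(x,\rho)$ and $s\le\rho$, with $\Lambda'=\Lambda'(\Lambda,d)$. Indeed, the hypothesis gives $\|w\|_{x',15\rho}\le\Lambda\|w\|_{x',2\rho}$. This bounds the frequency function at $x'$, which is almost monotone.

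**Lemma 2.3.**

1. *There is a ball $B$ such that, for large $M$, $\|u\|_{C^{1,\theta}(\bar D)}\le M$ implies $u\in\mathcal U_M(B)$.*
2. *Let $u\in L^\infty(D)$ be constant on a ball on which no $w^I$ with $I\neq0$ is constant. Then $u\in\mathcal U_M(B)$ for some $B$ and all large $M$.*

*Proof.* Take $B(x_0,2R_0)\Subset D$ with $R_0\le1$, and let $B=B(x_0,R_0/100)$. Normalise $|w|=1$.

*Step 1: reduction.* Extend $u$ to $\mathbb R^d$ and let $\tilde u$ be its mollification at scale $1/M$. Then

$$|\nabla(u-\tilde u)|\le CM^{1-\theta},\qquad |\nabla\tilde u|\le CM,\qquad |\Delta\tilde u|\le CM^2 .$$

The function $v=e^{\tilde u/2}w$ is $H^2$ up to the boundary away from the electrodes, and

$$\Delta v=-\nabla(u-\tilde u)\cdot\nabla v+\big(\tfrac12\Delta\tilde u+\tfrac12\nabla u\cdot\nabla\tilde u-\tfrac14|\nabla\tilde u|^2\big)v .$$

Thus $|\Delta v|\le C(M^{1-\theta}|\nabla v|+M^2|v|)$ in $D$, and $|\partial_\nu v|\le CM|v|$ on $\partial D\setminus\bigcup\bar e_l$. Since $2-2\theta\ge4/3$, these terms are absorbed by the left-hand sides of (C1) and (C2) once $\tau\ge CM^{2-2\theta}$. Passing between $v$ and $w$ costs a factor $e^{CM}$ in the $L^2$ and $H^1$ norms.

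*Step 2: from the electrodes to $B$.* Let $S\subset\bar D\setminus\bigcup\bar e_l$ be a compact set containing a ball and the supports of all $\nabla\chi_l$. By (2.2),

$$|I|\le Ce^M\|\nabla w\|_{L^2(S)},\qquad |c|\le C\|w\|_{L^2(S)}+Ce^M|I| .$$

Hence $\|w\|_{H^1(S)}\ge e^{-CM}$, while $\|w\|_{H^1(D)}\le e^{CM}$.

Take $\omega'\Subset\omega\Subset B$. By [FI, Lemma 1.1] there is a smooth $\psi_0$, positive in $D$ and zero on $\partial D$, with $\nabla\psi_0\neq0$ on $\bar D\setminus\omega'$. Choose a smooth $\beta:\bar D\to[0,1]$ equal to $1$ on $S$ and $0$ on the electrodes. For a small fixed $\epsilon>0$, the function $\psi=\psi_0+\epsilon\beta$ is admissible in (C1). It vanishes on the electrodes and is at least $\epsilon$ on $S$.

Apply (C1) to $\chi(\psi)v$, where $\chi=0$ below $\epsilon/4$ and $\chi=1$ above $\epsilon/2$. All terms containing derivatives of $\chi$, including the boundary term, are supported in $\{\psi\le\epsilon/2\}$. The trace theorem and Caccioppoli's inequality then give

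$$\|w\|_{H^1(S)}\le e^{CM}\big(e^{C\tau}\|w\|_{L^2(B)}+e^{-c\tau}\|w\|_{H^1(D)}\big).$$

Taking $\tau$ to be a large multiple of $M^{2-2\theta}$ yields $\|w\|_{L^2(B)}\ge\exp(-CM^{2-2\theta})$.

*Step 3: from $B$ to small balls.* We follow the argument of [BK]. Let $B(x,\rho)\subset B$. Apply (C2), centred at $x$, to $v$ times a cutoff which equals $1$ at distances in $[\rho/2,R_0/2]$ from $x$ and is supported at distances in $(\rho/4,3R_0/4)$. We have $\varpi\le1/20$ on $B$. On the outer transition region $\varpi\ge1/6$, and on the inner one $\varpi\ge c\rho$. With Caccioppoli's inequality we obtain

$$\|w\|_{L^2(B)}\le e^{CM}\big(\rho^{-C\tau}\|w\|_{x,\rho}+2^{-\tau}\|w\|_{H^1(D)}\big).\tag{2.4}$$

A still larger multiple of $M^{2-2\theta}$ for $\tau$ gives $\|w\|_{x,\rho}\ge\rho^{CM^{2-2\theta}}$. This proves (1).

For (2), place $B(x_0,2R_0)$ inside the given ball, where every $w\in\mathcal W$ is harmonic. Analyticity and finite dimensionality give $\|w\|_{L^2(B)}\ge c|w|$. Step 3 applies directly to $w$, with fixed constants, and gives (2.3) with a fixed exponent. ∎

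The next lemma finds a ball, only polynomially small in $M$, on which all potentials have bounded doubling at once.

**Lemma 2.4.** *Put $r=M^{-3L-2}$. There is a constant $\Lambda$ such that, for large $M$ and $u\in\mathcal U_M(B)$, some $x\in r\mathbb Z^d$ satisfies $B(x,Mr)\subset B$ and*

$$\|w\|_{x,2r}\le\Lambda\|w\|_{x,r}\qquad\text{for all }w\in\mathcal W .$$

*Proof.* Choose subspaces $\{0\}=\mathcal W_0\subset\dots\subset\mathcal W_L=\mathcal W$ with $\dim\mathcal W_k=k$, and let $r_k=M^{-1-3k}$. We construct points $x_k$ with $B(x_k,2r_k)\subset B$ such that

$$\|g\|_{x,2s}\le\Lambda_k\|g\|_{x,s}\qquad\text{for } g\in\mathcal W_k,\ x\in B(x_k,r_k),\ s\le r_k .\tag{2.5}$$

Any grid point of $B(x_L,r_L)$ then has the required properties. For $k=0$ take the centre of $B$.

Assume (2.5), and put $\rho=r_{k+1}$. Choose $w\in\mathcal W_{k+1}$ whose norm and distance from $\mathcal W_k$ both equal $1$. Set

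$$\delta(x)=\min_{g\in\mathcal W_k}\|w-g\|_{x,\rho},$$

and let $g_x$ be a minimiser. By (2.2) and (2.3), $\rho^{M^{2-\theta}}\le\delta\le Ce^M$ on $B(x_k,r_k)$.

Let $m_i$ be the supremum of $\delta$ over $|x-x_k|\le16i\rho$, for $0\le i\le M^3/64$. The logarithm of the ratio of the last $m_i$ to the first is $O(M^{2-\theta}\log M)$. Hence $m_{i+1}\le2m_i$ for some $i$. Pick $x$ with $|x-x_k|\le16i\rho$ and $\delta(x)\ge m_i/2$. Then $\delta\le4\delta(x)$ on $B(x,16\rho)$.

If $x',x''\in B(x,16\rho)$ and $|x'-x''|\le\rho/2$, then $\|g_{x'}-g_{x''}\|_{x',\rho/2}\le8\delta(x)$. Six applications of (2.5) give

$$\|g_{x'}-g_{x''}\|_{x,16\rho}\le8\Lambda_k^6\,\delta(x).$$

Chaining at most $32$ such steps gives $\|g_{x'}-g_x\|_{x,16\rho}\le C\delta(x)$ for every $x'\in B(x,16\rho)$. Covering $B(x,16\rho)$ by a bounded number of balls $B(x',\rho)$, we conclude that

$$\|w-g_x\|_{x,16\rho}\le C\delta(x).$$

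Any $f\in\mathcal W_{k+1}$ has the form $t(w-g_x)+g$ with $g\in\mathcal W_k$, and $|t|\delta(x)\le\|f\|_{x,\rho}$. So the first summand has norm at most $C\|f\|_{x,\rho}$ on $B(x,16\rho)$. It follows that $\|g\|_{x,\rho}\le C\|f\|_{x,\rho}$, and (2.5) extends this bound on $g$ to $B(x,16\rho)$. Thus $\|f\|_{x,16\rho}\le C\|f\|_{x,\rho}$. Now (C3) gives (2.5) for $k+1$, with $x_{k+1}=x$. ∎

### 2.4. Non-Degeneracy of the Forward Map

Let $B_s=B(0,s)$, and let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^d;\mathbb R^d)$ onto gradient fields. We first treat the problem obtained by magnifying a small ball.

**Lemma 2.5.** *Let $P_1,\dots,P_n$ be harmonic in $B_1$, with linearly independent gradients. Suppose that $\sum_k\varepsilon_k|\nabla P_k|^2\equiv0$, where the real numbers $\varepsilon_k$ are not all zero. Then*

$$\mathcal H(\phi)=\sum_k\varepsilon_k\|\Pi(\phi\nabla P_k)\|_{L^2}^2$$

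*is positive definite on subspaces of $C_c^\infty(B_1)$ of arbitrarily large dimension.*

*Proof.* Let $N$ be the fundamental solution of $-\Delta$, and write $\langle f,g\rangle_N=\iint N(x-x')f(x)g(x')$. For harmonic $P$,

$$2\nabla\cdot(\phi\nabla P)=\Delta(\phi P)-P\Delta\phi .$$

Since $\|\Pi f\|^2=\langle\nabla\cdot f,\nabla\cdot f\rangle_N$, this gives

$$4\|\Pi(\phi\nabla P)\|^2=-\int\phi P\Delta(\phi P)+2\int P^2\phi\Delta\phi+\langle P\Delta\phi,P\Delta\phi\rangle_N .$$

The first term equals $\int\phi^2|\nabla P|^2-\int P^2\phi\Delta\phi$. In the last term, substitute $2P(x)P(x')=P(x)^2+P(x')^2-(P(x)-P(x'))^2$. The integrals of $P^2\phi\Delta\phi$ cancel. Summing over $k$ and using the hypothesis, we find

$$\mathcal H(\phi)=-\frac18\iint N(x-x')\,\mathcal E(x,x')\,\Delta\phi(x)\Delta\phi(x'),\qquad \mathcal E(x,x')=\sum_k\varepsilon_k\big(P_k(x)-P_k(x')\big)^2 .$$

The function $\mathcal E$ is symmetric and analytic. It is harmonic in $x$, because $\Delta_x\mathcal E=2\sum\varepsilon_k|\nabla P_k|^2=0$. It is not identically zero, because $\nabla_x\nabla_{x'}\mathcal E=-2\sum\varepsilon_k\nabla P_k(x)\otimes\nabla P_k(x')$ and the gradients are independent.

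Let $j\ge2$ be the least order of vanishing of $z\mapsto\mathcal E(x+z,x)$ at $z=0$, over all $x\in B_1$. Let it be attained at $x_0$. Then, locally uniformly in $a,b$,

$$\mathcal E(x_0+sa,x_0+sb)=s^j\mathcal E_0(a-b)+O(s^{j+1}).$$

Here $\mathcal E_0\ne0$ is a homogeneous harmonic polynomial of degree $j$, and it is even by symmetry. For $\psi\in C_c^\infty(\mathbb R^d)$ and $\phi_s=\psi((\cdot-x_0)/s)$ it follows that, as $s\to0$,

$$s^{2-d-j}\mathcal H(\phi_s)\to\mathcal H_0(\psi):=-\frac18\iint(N\mathcal E_0)(a-b)\,\Delta\psi(a)\Delta\psi(b).$$

When $d=2$, the additive constant $-(2\pi)^{-1}\log s$ in $N$ contributes nothing, since $\mathcal E$ is harmonic in $x$.

Hobson's identity for a homogeneous harmonic polynomial gives

$$\mathcal E_0(\partial_\xi)|\xi|^{-2}=(-2)^jj!\,\mathcal E_0(\xi)|\xi|^{-2-2j}.$$

So, for real Schwartz functions $\psi$ with $\hat\psi=0$ near the origin,

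$$\mathcal H_0(\psi)=c\int\mathcal E_0(\xi)\,|\xi|^{2-2j}\,|\hat\psi(\xi)|^2\,d\xi,\qquad c\neq0 .$$

The polynomial $\mathcal E_0$ has mean zero on the sphere, so $c\,\mathcal E_0>0$ on a symmetric open cone. Hence $\mathcal H_0$ is positive definite on spaces of Schwartz functions of any finite dimension. As $\mathcal H_0$ is continuous in the Schwartz topology, these spaces may be taken in $C_c^\infty$. Positivity on such a space passes to $\mathcal H$ for small $s$. ∎

For $A\in\mathrm{Sym}$ put $F_A(u)=\operatorname{tr}(AR(u))$. Fix a linearly independent sequence $(\phi_i)$ whose span is dense in $C_c^\infty(B_1)$ for the supremum norm. With $r$ and $x$ from Lemma 2.4, define

$$h_i=\phi_i\big((\cdot-x)/r\big),\qquad\kappa=\exp(-M^{2-\theta/2}).$$

**Proposition 2.6.** *For each $p\in\mathbb N$ there are $k$ and $M_0$ with the following property. If $M\ge M_0$, $u\in\mathcal U_M(B)$ and $|A|=1$, then at least one of the following holds:*

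- *(a) $|DF_A(u)h_i|\ge\kappa$ for some $i\le k$;*
- *(b) the matrix $\big(D^2F_A(u)(h_i,h_j)\big)_{i,j\le k}$ has $p$ eigenvalues that are at least $\kappa$.*

*Proof.* Otherwise there is a sequence of counterexamples with $k,M\to\infty$. We suppress its index. By (2.3) and Poincaré's inequality, for large $M$,

$$\int_{B(x,r)}e^u|\nabla w^I|^2\ge\kappa^{1/2}|I|^2 .$$

The left-hand side defines an inner product on $\mathbb R^L_\diamond$. Diagonalise $A=\sum_{l=1}^{L-1}\lambda_l\,I^l\otimes I^l$ in a basis $(I^l)$ orthonormal for it. Then $\lambda_*=\max|\lambda_l|\ge\kappa^{1/2}/L$, so $\kappa/\lambda_*\to0$. Along a subsequence $\lambda_l/\lambda_*\to\varepsilon_l$, with $\max|\varepsilon_l|=1$.

Rescale by setting

$$\hat\sigma(\xi)=e^{u(x+r\xi)-u(x)},\qquad \hat P_l(\xi)=\big(e^{u(x)}r^{d-2}\big)^{1/2}\big(w^{I^l}(x+r\xi)-c_l\big),$$

where $c_l$ makes the mean of $\hat P_l$ over $B_1$ vanish. Since $Mr\to0$, we have $\hat\sigma\to1$ in Lipschitz norm on every fixed ball. The $\nabla\hat P_l$ are orthonormal in $L^2(B_1,\hat\sigma)$. By Poincaré's inequality and Lemma 2.4, the $\hat P_l$ are bounded in $L^2(B_2)$. Interior $H^2$ estimates give a subsequence converging in $H^1(B_1)$ to harmonic functions $P_l$ with orthonormal gradients.

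Alternative (a) fails along the sequence. By Lemma 2.1, $\int\phi_i\sum\varepsilon_l|\nabla P_l|^2=0$ for every $i$. Thus $\sum\varepsilon_l|\nabla P_l|^2\equiv0$.

Now fix $\phi\in C_c^\infty(B_1)$, let $h=\phi((\cdot-x)/r)$, and consider the supremum in Lemma 2.1 for the current $I^l$. For fixed $s>1$, it lies between the suprema of

$$2\int_{B_s}\phi\hat\sigma\nabla\hat P_l\cdot\nabla v-\int_{B_s}\hat\sigma|\nabla v|^2$$

over $v\in H_0^1(B_s)$ and over $v\in H^1(B_s)$. The lower bound restricts the test functions. The upper bound discards non-negative parts of $a_u$.

Along the sequence, these two bounds converge to the squared norms of the projections of $\phi\nabla P_l$ onto $\nabla H^1_0(B_s)$ and $\nabla H^1(B_s)$. Both tend to $\|\Pi(\phi\nabla P_l)\|^2$ as $s\to\infty$. For the first, this is the density of $\nabla C_c^\infty$ among gradient fields. For the second, it follows because every weak limit of the projections is a gradient field. Therefore

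$$\lambda_*^{-1}D^2F_A(u)(h,h)\to2\mathcal H(\phi).$$

The form $\mathcal H$ is continuous in the supremum norm. By Lemma 2.5, it has $p$ positive eigenvalues on the span of $\phi_1,\dots,\phi_{k_0}$ for some $k_0$. So the leading $k_0\times k_0$ block of the matrix in (b) eventually has $p$ eigenvalues at least $c\lambda_*\ge\kappa$. By interlacing, (b) holds, which is a contradiction. ∎

We next apply the second-order openness method of [AS, §20.3]. It rests on the following fact [AS, Lemma 20.8]. Suppose $Q:\mathbb R^n\to\mathbb R^\ell$ is quadratic, and $\lambda\cdot Q$ has negative index at least $\ell$ for every $\lambda\ne0$. Then $Q$ has a zero at which its derivative is onto.

**Corollary 2.7.** *Suppose $u\in\mathcal U_M(B)$ for all large $M$. Then there is $u_*\in C_c^\infty(D)$ such that $R(u_*)=R(u)$ and $DR(u_*)$ maps $C_c^\infty(D)$ onto $\mathrm{Sym}$.*

*Proof.* Let $n=\dim\mathrm{Sym}$. Apply Proposition 2.6 with $p=2n$, and put $E=\operatorname{span}(h_1,\dots,h_k)$. We first find $u_1\in u+E$ with $R(u_1)=R(u)$ and $DR(u_1)E=\mathrm{Sym}$. If $T=DR(u)|_E$ is onto, take $u_1=u$.

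Otherwise, (a) fails for every unit $A\perp\operatorname{ran}T$. Applying (b) to $-A$ shows that $D^2F_A(u)$ has negative index at least $n$ on $\ker T$. Hence the component of $D^2R(u)(h,h)$ orthogonal to $\operatorname{ran}T$ has a regular zero $h\in\ker T$. Equivalently, the map

$$E\times\ker T\ni(a,h)\mapsto Ta+\tfrac12D^2R(u)(h,h)$$

has a zero at which its derivative is onto. This map is the $C^1_{\rm loc}$ limit of $s^{-2}\big(R(u+sh+s^2a)-R(u)\big)$ as $s\to0$. Such zeros persist under $C^1$-small perturbations, which gives $u_1$.

Choose uniformly bounded $v_i\in C_c^\infty(D)$ converging to $u_1$ in measure. Then $R(v_i+h)\to R(u_1+h)$ for $h\in E$, by [DS, Proposition 2.7], whose proof applies to bounded measurable conductivities. The bounds of Lemma 2.1 upgrade this to $C^1_{\rm loc}(E)$ convergence. The regular solution persists once more, giving $u_*\in v_i+E$ for large $i$. ∎

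## 3. The Inverse Problem

Fix linearly independent current patterns $I^{(1)},\dots,I^{(J)}$, with $1\le J\le L-1$. The data are

$$y=\mathcal G(u)+\eta\in\mathbb R^{JL},\qquad\mathcal G(u)=\big(R(u)I^{(j)}\big)_{j\le J},\qquad\eta\sim N(0,\Gamma),\quad\Gamma=\gamma^2\Gamma_1 ,$$

where $\Gamma_1$ is a fixed positive definite matrix. From now on the norm of data is $|y|=|\Gamma_1^{-1/2}y|$, so that $|y|_\Gamma=|y|/\gamma$.

The map $\mathcal G$ takes values in the subspace $Y_0=\{(SI^{(j)})_j:S\in\mathrm{Sym}\}$, of dimension $m=J(L-1)-J(J-1)/2$. Let $\bar y$ denote the orthogonal projection of $y$ onto $Y_0$.

### 3.1. Choice of Prior

**Assumptions 3.1.** The prior $\mu_0=N(m_0,\mathcal C_0)$ on the log-conductivity satisfies the following.

1. It has full support in a separable Banach space $X$, continuously embedded in $C^{1,\theta}(\bar D)$ for some $\theta\in(0,1/3]$.
2. Its Cameron–Martin space $H$ contains $C_c^\infty(D)$.

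These hold for the Whittle–Matérn priors of [DS], with constant mean and covariance $q(\tau^2-\Delta)^{-\alpha}$ on a box containing $D$, whenever $\alpha>1+d/2$. One takes $X$ to be the closure of $H$ in $C^{1,\theta}$ for small $\theta$. The simulations in [DS] use $d=2$ and $\alpha=6$.

Let $\Omega=\mathcal G(X)$ be the set of noise-free data. By Lemma 2.3 and Corollary 2.7, $\Omega=\mathcal G(C_c^\infty(D))$, and each of its points has a preimage at which $D\mathcal G$ maps $H$ onto $Y_0$. Thus **$\Omega$ is open in $Y_0$ and does not depend on the prior.**

The same results show that $\Omega$ contains the data of every $u$ as in Lemma 2.3(2). When $d=2$, unique continuation holds for all bounded measurable coefficients [AlM]. So, by (2.2), $\Omega$ then contains the data of every $u\in L^\infty(D)$ that is constant on some ball. This includes both binary test fields of [DS].

### 3.2. The Likelihood and Posterior Distribution

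For $\gamma>0$ the posterior is

$$\frac{d\mu^{y,\gamma}}{d\mu_0}(u)=\frac1Z\exp\Big(-\frac{|\mathcal G(u)-y|^2}{2\gamma^2}\Big).$$

It is defined for every $y$, and depends on $y$ only through $\bar y$. We normalise $d_{\rm Hell}^2(\mu,\mu')=1-\int\sqrt{d\mu\,d\mu'}$, and write $W_1$ for the Wasserstein distance induced by $\|\cdot\|_X$.

**Theorem 3.2 (Well-Posedness Uniformly in the Noise Level).** *Let Assumptions 3.1 hold, and let $K\subset\Omega$ be compact. There is a constant $C$, independent of the noise level, such that (i) and (ii) hold whenever $\bar y,\bar y'\in K$.*

*(i) For $0<\gamma\le1$, with $\Delta=|\bar y-\bar y'|_\Gamma\le|y-y'|_\Gamma$,*

$$1-\exp\Big(-\frac{(1-C\gamma^2)\Delta^2}8\Big)\ \le\ d_{\rm Hell}(\mu^{y,\gamma},\mu^{y',\gamma})^2\ \le\ \frac{(1+C\gamma^2)\Delta^2}8 .$$

*(ii) The limit $\mu^{y,0}=\lim_{\gamma\to0}\mu^{y,\gamma}$ exists in $W_1$ and is supported on $\{\mathcal G=\bar y\}$. These limits form a version of the conditional law of $u$ given $\mathcal G(u)$. For all $\gamma,\gamma'\in[0,1]$,*

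$$W_1(\mu^{y,\gamma},\mu^{y',\gamma'})\le C\big(|y-y'|+|\gamma-\gamma'|\big).$$

*(iii) Conversely, if $\bar y\notin\Omega$, then $\mu^{y,\gamma}(\mathcal K)\to0$ as $\gamma\to0$ for every compact $\mathcal K\subset X$. In particular, no sequence $\mu^{y,\gamma_n}$ with $\gamma_n\to0$ converges weakly on $X$.*

Letting $\Delta\to0$ in (i) shows that the best Lipschitz constant near any point of $\Omega$ is $8^{-1/2}+O(\gamma^2)$. If $y=\mathcal G(u^\dagger)+\eta$ for any truth with $\mathcal G(u^\dagger)\in\Omega$, then $\bar y$ lies in a fixed compact subset of $\Omega$ with probability at least $1-Ce^{-c/\gamma^2}$.

We prepare for the proof with two propositions. Probabilities and expectations refer to $\mu_0$.

**Proposition 3.3.** *For every $p$ there is $\epsilon_0>0$ such that*

$$\sup_{|A|=1}\mathbb P\big(\|DF_A(u)\|_H\le\epsilon\big)\le\epsilon^{p-1}\qquad\text{for }0<\epsilon<\epsilon_0 .$$

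*Proof.* Define $M$ by $\log(1/\epsilon)=M^{2-\theta/4}$. Then $e^M/\kappa=\epsilon^{-o(1)}$. Fernique's theorem gives $\mathbb P(\|u\|_{C^{1,\theta}}>M)\le Ce^{-cM^2}\le\epsilon^p$. On the complementary event, $u\in\mathcal U_M(B)$ with $B$ from Lemma 2.3(1).

By the closed graph theorem there is an $s$ such that $\|h\|_H\le C\|h\|_{C^s}$ for smooth $h$ supported in $\bar B$. Hence $\|h_i\|_H\le M^C$ for $i\le k$. If $\|DF_A(u)\|_H\le\epsilon$, then

$$|DF_A(u)h_i|\le\epsilon':=\epsilon M^C<\kappa ,$$

so alternative (b) of Proposition 2.6 holds. By the Cauchy–Binet formula, there are index sets $\alpha,\beta\subset\{1,\dots,k\}$ of size $p$ with

$$\big|\det\big(D^2F_A(u)(h_i,h_j)\big)_{i\in\alpha,j\in\beta}\big|\ge c\kappa^p.\tag{3.1}$$

There are at most $M^C$ choices of the grid point $x$ and of $\alpha,\beta$. Fix one.

Decompose $u=u^\perp+\sum_{j\in\beta}t_jh_j$, where $t\in\mathbb R^p$ is Gaussian and independent of $u^\perp$. Its covariance is the inverse of the Gram matrix of the $h_j$ in $H$, so its density is at most $M^C$. Given $u^\perp$, set $g(t)=(DF_A(u)h_i)_{i\in\alpha}$. We must bound the volume of

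$$\mathcal T=\{t:\ \|u\|_\infty\le M,\ |g(t)|\le\sqrt p\,\epsilon',\ (3.1)\text{ holds}\}.$$

This set has diameter at most $CM$, because the $\phi_j$ are linearly independent. Within distance $1$ of it, the first two derivatives of $g$ are bounded by $e^{CM}$, by Lemma 2.1.

By (3.1), there is $\delta=(\kappa e^{-M})^{C}$ such that $|g(t)-g(t')|\ge\delta|t-t'|$ on every ball of radius $\delta$ centred in $\mathcal T$. Each such ball meets $\mathcal T$ in a set of volume at most $(C\epsilon'/\delta)^p$, and at most $(CM/\delta)^p$ of these balls are needed to cover $\mathcal T$. So $\mathcal T$ has volume at most $\epsilon^{p-o(1)}$. Integrating over $u^\perp$ and summing over the choices finishes the proof. ∎

Identify $Y_0$ isometrically with $\mathbb R^m$. Let $\mathbb D^\infty$ be the space of functionals having Malliavin derivatives of all orders in every $L^q$. We use two standard facts about a vector $\mathcal G\in\mathbb D^\infty$ and its matrix $\mathcal Q=(\langle D\mathcal G_i,D\mathcal G_j\rangle_H)$.

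- If $\sup_{|\lambda|=1}\mathbb P(\lambda\cdot\mathcal Q\lambda\le\epsilon)=O(\epsilon^p)$ for every $p$, then $(\det\mathcal Q)^{-1}$ has moments of all orders [Nu, Lemma 2.3.1].
- In that case, for each $\zeta\in\mathbb D^\infty$, the measure $\mathbb E[\zeta;\mathcal G\in\cdot\,]$ has a smooth density $\pi^\zeta$ which is bounded together with all its derivatives. Also, $U_i=\sum_j(\mathcal Q^{-1})_{ij}D\mathcal G_j$ and its divergence $\delta U_i$ belong to $\mathbb D^\infty$ [Nu, §2.1].

**Proposition 3.4.** *These conclusions hold for the EIT map $\mathcal G$, and the density $\pi=\pi^1$ of $\mathcal G(u)$ is strictly positive on $\Omega$.*

*Proof.* Bounded multilinear forms on $X$ restrict to Hilbert–Schmidt forms on $H$, with control of the norm. Lemma 2.1 and Fernique's theorem therefore give $\mathcal G\in\mathbb D^\infty$. For a unit vector $\lambda\in Y_0$ we have $\lambda\cdot\mathcal G=F_A$ with $|A|\ge c$, because $\mathrm{Sym}\to Y_0$ is onto. Then $\lambda\cdot\mathcal Q\lambda=\|DF_A\|_H^2$, and Proposition 3.3 applies.

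Let $y\in\Omega$. Take $u_*\in X$ with $\mathcal G(u_*)=y$ and $D\mathcal G(u_*)H=Y_0$. Since $\mathcal C_0X^*$ is dense in $H$, it contains vectors $f_1,\dots,f_m$ which $D\mathcal G(u_*)$ maps to a basis. The corresponding decomposition $u=u^\perp+\sum t_if_i$ into independent parts is continuous on $X$.

Apply the inverse function theorem with $u^\perp$ as a parameter. For all $u^\perp$ near $u_*^\perp$, the map $t\mapsto\mathcal G(u)$ sends a fixed bounded ball onto a set containing a fixed neighbourhood $O$ of $y$, with a uniform Lipschitz constant. These $u^\perp$ have positive probability, and the density of $t$ is bounded below on the ball. So $\mathbb P(\mathcal G\in S)\ge c|S|$ for all Borel sets $S\subset O$, and $\pi(y)\ge c$. ∎

*Proof of Theorem 3.2.* We may assume $y,y'\in Y_0$. Let $g_\gamma$ be the density of $N(0,\gamma^2\mathrm{Id})$ on $Y_0$, and put $\pi_\gamma=\pi*g_\gamma$. Then

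$$d\mu^{y,\gamma}=\pi_\gamma(y)^{-1}g_\gamma(y-\mathcal G)\,d\mu_0 .$$

Choose $\delta>0$ so that the closed $2\delta$-neighbourhood of $K$ lies in $\Omega$. By Proposition 3.4, uniformly in $\gamma\le1$, the function $\pi_\gamma$ is bounded in $C^2(Y_0)$ and is bounded below on the $\delta$-neighbourhood of $K$.

(i) Completing the square gives the identity

$$-\log\big(1-d_{\rm Hell}^2\big)=\frac{\Delta^2}8-\mathcal R,\qquad \mathcal R=\log\pi_\gamma\Big(\frac{y+y'}2\Big)-\frac{\log\pi_\gamma(y)+\log\pi_\gamma(y')}2 .$$

If $|y-y'|\le\delta$, Taylor's theorem gives $|\mathcal R|\le C|y-y'|^2=C\gamma^2\Delta^2$, and both inequalities follow.

If $|y-y'|>\delta$, then $\mathcal R\le C\le C'|y-y'|^2$, which gives the lower bound. The upper bound is then trivial once the constant exceeds $8/\delta^2$.

(ii) Let $f:X\to\mathbb R$ be $1$-Lipschitz with $f(m_0)=0$. Then $f$ has a Malliavin derivative, and $\|Df\|_H\le C$ [Bo, Chapter 5]. Let $T_t$ be the Ornstein–Uhlenbeck semigroup, and put $\zeta_0=e\,T_1(\|\cdot-m_0\|_X)$. The smoothing property of $T_1$ gives $\zeta_0\in\mathbb D^\infty$. Jensen's inequality gives $|f|\le\|\cdot-m_0\|_X\le\zeta_0$.

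Set $n_\gamma(y)=\mathbb E[f\,g_\gamma(y-\mathcal G)]$. Integration by parts gives

$$\partial_in_\gamma(y)=-\mathbb E\big[\big(f\,\delta U_i-\langle Df,U_i\rangle_H\big)\,g_\gamma(y-\mathcal G)\big].$$

Both $|f|$ and $|f\,\delta U_i-\langle Df,U_i\rangle_H|$ are bounded by

$$\zeta=C\Big(1+\zeta_0^2+\sum_i(\delta U_i)^2+\sum_i\|U_i\|_H^2\Big)\in\mathbb D^\infty ,$$

which does not depend on $f$. Hence $|n_\gamma|$ and $|\partial_in_\gamma|$ are at most $\pi^\zeta*g_\gamma\le\sup\pi^\zeta$.

Letting $\gamma\to0$, we see that $\mathbb E[f;\mathcal G\in\cdot\,]$ has a bounded Lipschitz density $n$, with bounds independent of $f$. Moreover $n_\gamma(y)=\int n(y+\gamma\xi)g_1(\xi)\,d\xi$. So $n_\gamma(y)$ is bounded and Lipschitz jointly in $(y,\gamma)$, and the same is true of $\pi_\gamma(y)$. The quotient $n_\gamma/\pi_\gamma=\int f\,d\mu^{y,\gamma}$ is therefore Lipschitz on $K\times(0,1]$, uniformly in $f$.

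Kantorovich–Rubinstein duality gives the estimate for positive $\gamma,\gamma'$. Completeness of $W_1$ gives $\mu^{y,0}$ and extends the estimate to $\gamma=0$. We have $\int f\,d\mu^{y,0}=n(y)/\pi(y)$, which identifies the conditional law. Finally,

$$\int|\mathcal G-y|\,d\mu^{y,\gamma}\le C\int|z|\,g_\gamma(z)\,dz\le C\gamma ,$$

so $\mu^{y,0}$ is supported on $\{\mathcal G=y\}$.

(iii) Let $b>0$ be the distance from $y$ to the compact set $\mathcal G(\mathcal K)\subset\Omega$. Since $\Omega$ is open, it contains a point strictly closer to $y$. So, for some $b'<b$, the open set $\{|\mathcal G-y|<b'\}$ is non-empty and has positive prior mass. Therefore

$$\mu^{y,\gamma}(\mathcal K)\le C\exp\big(-(b^2-b'^2)/2\gamma^2\big)\to0 .$$

A weakly convergent sequence would be tight, so there is none. ∎

### 3.3. The Geometric Priors

We now consider the other two priors of [DS, §3.1], on their own parameter spaces.

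- For the binary level set prior, $u$ is a non-degenerate Gaussian in $C^0(\bar D)$. The conductivity takes one positive value on $\{u<0\}$ and a different one, the background, elsewhere.
- For the star-shaped prior, $u=(r,x_0)$ consists of a radial function and an independent centre. The law of $r$ charges every ball of continuous periodic functions. The inclusion and the background again have different conductivities.

**Proposition 3.5.** *For either prior, let $y_*$ be the data of the constant background. There are $c_0>0$ and noise-free data $y_n\to y_*$ such that*

$$\liminf_{\gamma\to0}W_1(\mu^{y_n,\gamma},\mu^{y_*,\gamma})\ge c_0\qquad\text{for all large }n .$$

*Proof.* For the level set prior take $f=\min\{1,(\min u)_+\}$. For the star-shaped prior take $f=\min\{1,(-\max r)_+\}$. In both cases $f$ is $1$-Lipschitz, $c_0=\mathbb Ef>0$, and $f>0$ implies that there is no inclusion. Hence

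$$\int f\,d\mu^{y,\gamma}=c_0\,Z^{-1}e^{-|y-y_*|^2/2\gamma^2}.$$

At $y=y_*$ this is at least $c_0$, since $Z\le1$.

Let $u_n=|\cdot-x_0|-1/n$ in the first case and $u_n=(1/n,x_0)$ in the second. Here $x_0\in D$, and in the second case it lies in the support of the law of the centre. The inclusion is then a ball of radius $1/n$. By [DS, Propositions 2.7, 3.2 and 3.5], $y_n=\mathcal G(u_n)\to y_*$ and $\mathcal G$ is continuous at $u_n$.

We claim that $y_n\ne y_*$. The two conductivities are ordered. If the maxima in (2.1) agreed for $I^{(1)}$, the two potentials would coincide and have zero gradient on the inclusion. The potential of the constant conductivity is harmonic, so it would be constant, contradicting (2.2).

Every neighbourhood of $u_n$ has positive mass. So at $y=y_n$ we have $Z\ge c_ne^{-|y_n-y_*|^2/8\gamma^2}$, and $\int f\,d\mu^{y_n,\gamma}\to0$ as $\gamma\to0$. ∎

## 4. Conclusions

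The main findings are as follows.

- For log-Gaussian priors satisfying Assumptions 3.1, the Hellinger constant of [DS, Theorem 3.8] can be replaced by $8^{-1/2}+O(\gamma^2)$ near every noise-free datum, and the leading term is exact.
- The posterior remains Lipschitz in $W_1$ down to zero noise. The data having a small-noise limit in $X$ are exactly those that project into $\Omega$.
- For the geometric priors, no modulus of continuity in $W_1$ is uniform in the noise near the data of a homogeneous body.

The following questions are not settled here.

- Do uniform estimates hold for the geometric priors away from homogeneous bodies?
- Does Theorem 3.2 hold for Gaussian priors whose draws are merely continuous, or whose Cameron–Martin space contains only analytic functions?
- Our constant $C$ is obtained by compactness and depends on the electrodes. How does it grow with $L$?

## References

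[AN] K. Abraham and R. Nickl, On statistical Calderón problems, *Math. Stat. Learn.* 2 (2019).

[AS] A. Agrachev and Yu. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[AKS] S. Aida, S. Kusuoka and D. Stroock, On the support of Wiener functionals, in *Asymptotic Problems in Probability Theory*, Longman, 1993.

[AM] H. Airault and P. Malliavin, Intégration géométrique sur l'espace de Wiener, *Bull. Sci. Math.* 112 (1988).

[AlM] G. Alessandrini and R. Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, *SIAM J. Math. Anal.* 25 (1994).

[Bo] V. Bogachev, *Gaussian Measures*, AMS, 1998.

[BK] J. Bourgain and C. Kenig, On localization in the continuous Anderson–Bernoulli model in higher dimension, *Invent. Math.* 161 (2005).

[CHS] L. Chesnel, N. Hyvönen and S. Staboulis, Construction of invisible conductivity perturbations for the point electrode model in electrical impedance tomography, arXiv:1412.6768.

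[CR] P. Cornilleau and L. Robbiano, Carleman estimates for the Zaremba boundary condition and stabilization of waves, *Amer. J. Math.* 136 (2014).

[CL] N. Cvetković and H. C. Lie, Upper and lower bounds for local Lipschitz stability of Bayesian posteriors, arXiv:2505.23541.

[DM] E. Dolera and E. Mainini, Lipschitz continuity of probability kernels in the optimal transport framework, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023).

[DS] M. M. Dunlop and A. M. Stuart, The Bayesian formulation of EIT: analysis and algorithms, *Inverse Probl. Imaging* 10 (2016); arXiv:1508.04106.

[FI] A. Fursikov and O. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[GL] N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, *Indiana Univ. Math. J.* 35 (1986).

[La] J. Latz, On the well-posedness of Bayesian inverse problems, *SIAM/ASA J. Uncertain. Quantif.* 8 (2020).

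[LR] G. Lebeau and L. Robbiano, Stabilisation de l'équation des ondes par le bord, *Duke Math. J.* 86 (1997).

[NRT] I. Nakić, C. Rose and M. Tautenhahn, A quantitative Carleman estimate for second-order elliptic operators, *Proc. Roy. Soc. Edinburgh Sect. A* 149 (2019).

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[SCI] E. Somersalo, M. Cheney and D. Isaacson, Existence and uniqueness for electrode models for electric current computed tomography, *SIAM J. Appl. Math.* 52 (1992).

[Sp] B. Sprungk, On the local Lipschitz stability of Bayesian inverse problems, *Inverse Problems* 36 (2020).

[St] A. M. Stuart, Inverse problems: a Bayesian perspective, *Acta Numer.* 19 (2010).
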